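\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Long-lived homotopy classes in finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Handel proved that, for a connected space $X$, every homotopy class in the space $\exp_nX$ of subsets with at most $n$ points dies in $\exp_{2n+1}X$. He deduced this from a based statement: a homotopy class of subsets with at most $n$ points away from the basepoint dies once $2n$ such points are allowed. We prove that the based bound $2n$ is optimal for every $n$ and that the unbased bound $2n+1$ is optimal for every odd $n$. For even $n$, we prove that the optimal unbased bound is $2n$ or $2n+1$. The examples are skeleta of the $p$-completed classifying space of the symmetric group $\Sigma_p$, for large $p$. The long-lived classes occur in infinitely many degrees. They are constructed using $v_1$-periodicity and are detected by $K$-theory.
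\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The space $\exp_nX$ of nonempty subsets of $X$ with at most $n$ elements was introduced by Borsuk and Ulam \cite{BU}. The union of these spaces is the Ran space of $X$. It is weakly contractible when $X$ is connected, a fact that is basic to the theory of chiral algebras \cite[\S3.4]{BD}. Handel \cite{Handel} proved this in a quantitative form: the inclusion $\exp_nX\to\exp_{2n+1}X$ is zero on all homotopy groups. Underlying it is the statement that $F_nX\to F_{2n}X$ is zero on all homotopy groups, where $F_nX$ is the space of subsets that consist of the basepoint and at most $n$ other points. Handel's theorem is an ingredient in much later work on these spaces; see for example \cite{T3,KS}.

The proof superimposes two copies of a family of subsets and then slides them apart, so it doubles the number of points. It is natural to ask whether so many points are really needed. The known examples suggest that they are not. When $X$ is a graph, the inclusion $\exp_nX\to\exp_{n+2}X$ is already null-homotopic, by Tuffley's work \cite{T2}. Two extra points also suffice to contract loops in general \cite{Laz}, and in any fixed degree the homotopy groups of $\exp_nX$ vanish for large $n$ \cite{T3,MS}. In the other direction, $\exp_nS^1\to\exp_{n+1}S^1$ has degree two when $n$ is odd \cite{T1}, so that $2n+1$ cannot be replaced by $n+1$. We know of no better lower bound in the literature. Kallel and Sjerve \cite{KS} show that inclusions which vanish on homotopy groups can be essential, and homological and rational calculations are given in \cite{FT,Mos}.

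In this paper, we show that the doubling cannot be avoided. For every $n$, there is a simply connected finite complex $X$ such that $F_nX\to F_{2n-1}X$ is nonzero on infinitely many homotopy groups. When $n$ is odd, the same holds for $\exp_nX\to\exp_{2n}X$. Thus Handel's based theorem is optimal for all $n$, and his unbased theorem is optimal for all odd $n$. For even $n$ we fall short of this by one in the unbased case. We prove that $\exp_nX\to\exp_{2n-1}X$ can be nonzero on homotopy groups, and we do not decide whether $\exp_nX\to\exp_{2n}X$ can be.

The examples are motivated by a congruence. The $p$-adic $K$-theory of $B\Sigma_p$ is the ring of pairs of $p$-adic integers that are congruent modulo $p$. For large $p$, passing to $F_n$ replaces this by a congruence modulo $p^n$. A spherical class annihilates products of reduced classes, and these are divisible by $p^{2n}$. The classes that come from $F_{2n-1}$ need only be divisible by $p^{2n-1}$. There is thus just room for a spherical class to survive, and the problem is to construct one.

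We state the main theorem and describe the test spaces in \S\ref{defs}. Three ingredients go into the proof. In \S\ref{contraction}, we contract the low skeleta of the test space using only $n$ points. In \S\ref{class}, we construct the detecting $K$-theory class, using a bar resolution that is taken relative to the symmetric groups. In \S\ref{detection}, we use $v_1$-periodicity to pass from essential maps out of certain stunted complexes to essential maps out of spheres. These are assembled in \S\ref{proof}, where the even case requires an additional argument in the metastable range. In \S\ref{examples}, we note that the examples can be taken to be closed manifolds and that one space serves for all $n$.

\section{Definitions, conventions, and the main theorem}\label{defs}

We work with based spaces of the homotopy type of CW complexes, in the compactly generated category. In this section, we recall Handel's theorem, state our result, and introduce the spaces that prove it.

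\subsection{Finite subset spaces}
We use the following notation.
\begin{itemize}
\item $\exp_nX$ is the set of nonempty subsets of $X$ with at most $n$ elements. It has the quotient topology under $\mu_n\colon X^n\to\exp_nX$, $\mu_n(x_1,\dots,x_n)=\{x_1,\dots,x_n\}$, and its basepoint is $\{*\}$.
\item $F_nX\subset\exp_{n+1}X$ is the subspace of those subsets that contain $*$.
\item $\sigma\colon X\to\exp_nX$ and $\tau\colon X\to F_nX$ are the maps $\sigma(x)=\{x\}$ and $\tau(x)=\{x,*\}$. We use the same letters for their composites with inclusions.
\item $M^k(r)=S^{k-1}\cup_re^k$ is the Moore space with top cell in dimension $k$.
\item $\cat X\leq c$ means that $X$ is covered by $c+1$ open sets whose inclusions are null-homotopic.
\end{itemize}

The functors $\exp_n$ and $F_n$ preserve based homotopies. They commute with geometric realization when applied degreewise to simplicial sets; see \cite{T3,MS}. In particular, they take finite complexes to spaces of the homotopy type of finite complexes.

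\begin{thm}[Handel \cite{Handel}]\label{handel}
If $X$ is connected, then the inclusions $F_nX\to F_{2n}X$ and $\exp_nX\to\exp_{2n+1}X$ are zero on all homotopy groups.
\end{thm}

We recall the argument. Union defines a map $F_nX\times F_nX\to F_{2n}X$ whose restrictions to the diagonal and to the two axes are all the inclusion. Therefore $\alpha=\alpha+\alpha$ in $\pi_k(F_{2n}X)$ for $\alpha\in\pi_k(F_nX)$. Similarly, $\alpha\in\pi_k(\exp_nX)$ becomes equal in $\exp_{2n}X$ to twice the class obtained from it by adjoining the basepoint. That class comes from $F_nX$, so it dies in $F_{2n}X\subset\exp_{2n+1}X$.

\subsection{Statement of the main theorem}

\begin{defn}
Let $h_*(n)$ be the least $m$ such that $F_nX\to F_mX$ is zero on all homotopy groups for all connected CW complexes $X$. Define $h(n)$ in the same way using $\exp_nX\to\exp_mX$.
\end{defn}

\begin{thm}\label{main}
Let $n\geq1$. In each of the following cases, there is a simply connected finite complex $X$ such that the given inclusion is nonzero on $\pi_k$ for infinitely many $k$.
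\begin{enumerate}[(i)]
\item $F_nX\to\exp_{2n}X$, and therefore also $F_nX\to F_{2n-1}X$, for any $n$.
\item $\exp_nX\to\exp_{2n}X$, for odd $n$.
\item $\exp_nX\to\exp_{2n-1}X$, for even $n$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{handel}, this has the following consequence.

\begin{cor}
We have $h_*(n)=2n$ for all $n$ and $h(n)=2n+1$ for all odd $n$. For even $n$, we have $2n\leq h(n)\leq2n+1$.
\end{cor}

\subsection{The test spaces}

\begin{notn}\label{notation}
Given $n$, we fix a prime $p\geq2n+7$ and put
\[ q=2p-2\qquad\text{and}\qquad a=2n+3. \]
We write $K$ for $p$-complete periodic complex $K$-theory. We fix an integer $\ell$ that generates $(\bZ/p^2)^\times$, and hence generates $(\bZ/p^r)^\times$ for all $r$. The stable Adams operation $\psi^\ell\colon K\to K$ acts on $\pi_{2i}K$ as multiplication by $\ell^i$.
\end{notn}

\begin{con}
Let $B$ be the Bousfield--Kan $p$-completion of $B\Sigma_p$ \cite{BK}. It is simply connected, since $\Sigma_p$ has no nontrivial quotient of $p$-power order. Its reduced integral homology is $\bZ/p$ in the degrees $qj-1$, $j\geq1$, and is zero otherwise. Choosing a homology decomposition \cite[Theorem 4H.3]{Hatcher}, we may assume that $B$ is the union of simply connected finite subcomplexes
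\[ *=P_0\subset P_1\subset P_2\subset\cdots,\qquad P_j=P_{j-1}\cup CM^{qj-1}(p). \]
Thus $P_j/P_{j-1}=M^{qj}(p)$ has cells in dimensions $qj-1$ and $qj$. Since attaching a cone raises category by at most one, $\cat P_j\leq j$.
\end{con}

The following calculation is standard.

\begin{lem}\label{KB}
The $K$-cohomology of the spaces below is concentrated in even degrees.
\begin{enumerate}[(i)]
\item $K^0(B^k)=R^{\otimes k}$, where $R=\bZ_p[w]/(w^2-pw)$ and $w\in\tK^0(B)$. The operation $\psi^\ell$ acts on $K^0(B^k)$ as the identity.
\item $\tK^0(P_j)$ is cyclic of order $p^j$, generated by the restriction of $w$.
\item For $i<j$, the map $\tK^0(P_j/P_i)\to\tK^0(P_j)$ is injective, and its source is cyclic of order $p^{j-i}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Atiyah's theorem \cite{Atiyah} and transfer, $K^*(B)=K^*(B\Sigma_p)$ is even and $K^0(B)$ is the ring of invariants of $\mathrm{Aut}(C_p)$ in $\bZ_p\otimes R(C_p)$. This has basis $1$ and $w=p-\rho$, where $\rho$ is the regular representation. Since $\rho^2=p\rho$ and $\psi^\ell\rho=\rho$, (i) follows from the K\"unneth theorem.

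The reduced $\bZ_p$-cohomology of $P_j/P_i$, for $0\leq i<j\leq\infty$, consists of a copy of $\bZ/p$ in each degree $qr$ with $i<r\leq j$. The Atiyah--Hirzebruch spectral sequence therefore collapses. This gives evenness and the orders of the groups. The long exact sequences of pairs then show that $\tK^0(B)\to\tK^0(P_j)$ is onto and that the map in (iii) is injective.
\end{proof}

The quotients $P_j/P_i$ that we use are iterated suspensions, by the following form of the Freudenthal theorem.

\begin{lem}\label{freud}
Let $W$ be a finite complex whose cells other than the basepoint have dimensions between $c$ and $e$. If $e+r\leq2c$ and $c-r\geq2$, then $W\simeq\Sigma^rY$ for a finite complex $Y$ whose cells other than the basepoint have dimensions between $c-r$ and $e-r$.
\end{lem}
\begin{proof}
Induct on the cells. If $Y'$ is $(c-r-1)$-connected, then $\pi_i(Y')\to\pi_{i+r}(\Sigma^rY')$ is onto for $i\leq2(c-r)-1$. The attaching maps to be desuspended have $i\leq e-r-1$, which is in this range.
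\end{proof}

\section{The contraction theorem}\label{contraction}

To produce maps from $P_j/P_{n-1}$ to a space of $n$-point subsets, we must contract $P_{n-1}$ in that space. All that matters here is the category of $P_{n-1}$.

\subsection{Statement of the contraction theorem}

\begin{thm}[Contraction theorem]\label{contract}
Let $P$ be a connected finite complex with $\cat P\leq n-1$.
\begin{enumerate}[(i)]
\item The map $\tau\colon P\to F_nP$ is null-homotopic.
\item If $n$ is odd, then $\sigma\colon P\to\exp_nP$ is null-homotopic.
\end{enumerate}
\end{thm}

Part (i) is a routine extension of Handel's argument. The case of a cogroup is in \cite[Theorem 1.2]{KS}, and related questions are studied in \cite{FT}. A based map that is freely null-homotopic is also null-homotopic as a based map, so we can ignore basepoints in the proof.

\begin{rem}
Part (ii) implies that $\sigma\colon T\to\exp_3T$ is null-homotopic for the torus $T$, whereas \cite[Theorem 1.2]{KS} asserts that both $\sigma$ and $\tau$ are nonzero in homology. The assertion about $\tau$ is not affected. For $\sigma$, here is a direct check. For $J\subset\{1,2,3\}$, let $\Delta_J\colon T\to T^3$ be the identity on the coordinates in $J$ and constant on the others. On reduced homology, $\sum_J(-1)^{3-|J|}(\Delta_J)_*$ factors through $\tH_*(T^{\sma3})$, so it is zero for dimensional reasons. Applying $(\mu_3)_*$ gives $\sigma_*-3\tau_*+3\tau_*=0$.
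\end{rem}

\subsection{Proof of the contraction theorem}
We reduce to a statement about graphs. Let $\Gamma$ be a finite graph. Then $\exp_n\Gamma$ has a cell structure in which an open cell is specified by a set of vertices and by a number of points on each open edge \cite{T2}. The dimension of the cell is the total number of points on open edges. The map $\mu_n\colon\Gamma^n\to\exp_n\Gamma$ is cellular, and $F_{n-1}\Gamma$ is a subcomplex when the basepoint is a vertex.

\begin{lem}[Tuffley \cite{T2,T3}]\label{graph}
If $\Gamma$ is connected, then $F_n\Gamma$ is $(n-1)$-connected and $\exp_n\Gamma$ is $(n-2)$-connected.
\end{lem}
\begin{proof}
We may assume that $\Gamma$ has one vertex. Then $F_n\Gamma$ is the $n$-skeleton of $\bigcup_mF_m\Gamma$, and $\exp_n\Gamma$ contains the $(n-1)$-skeleton of $\bigcup_m\exp_m\Gamma$. Both unions are weakly contractible, by Theorem~\ref{handel}.
\end{proof}

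Let $\Theta$ be the graph with two vertices $0$ and $1$, based at $0$, and with $n$ edges from $0$ to $1$. For nonempty $J\subset\{1,\dots,n\}$, let $\Theta_J$ be the union of the edges indexed by $J$. Let $\Delta^J$ be the corresponding face of the simplex $\Delta^{n-1}$. The unreduced suspension $S$ of $\Delta^{n-1}$ has two vertices $v_0$ and $v_1$ and one further cell $e_J$, of dimension $|J|$, for each nonempty $J$. The closure $S_J$ of $e_J$ is the suspension of $\Delta^J$.

\begin{lem}\label{theta}
Let $(E,\iota)$ be $(F_n,\tau)$ or, if $n$ is odd, $(\exp_n,\sigma)$. There is a map $H\colon S\to E\Theta$ such that $H(v_0)=\{0\}$, $H(v_1)=\iota(1)$, and $H(S_J)\subset E\Theta_J$ for all $J$.
\end{lem}
\begin{proof}
We construct $H$ one cell at a time. The obstruction to extending over $e_J$ lies in $\pi_{|J|-1}(E\Theta_J)$. When $E=F_n$, these groups vanish by Lemma~\ref{graph}.

Let $E=\exp_n$. The case $n=1$ is trivial, so let $n\geq3$ be odd. Lemma~\ref{graph} gives a cellular map $H$ on all cells except the top one, which we call $e$. The remaining obstruction lies in $\pi_{n-1}(E\Theta)\cong H_{n-1}(E\Theta)$. We show that it vanishes after $H$ is modified on the cells of dimension $n-1$.

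Put $e_\emptyset=v_1-v_0$. With suitable orientations, the reduced cellular chain complex $\widetilde C_*(S)$ is the tensor product of the reduced chain complexes of the $n$ edges of $\Theta$. Here $e_J$ corresponds to the tensor whose $i$th factor is the $i$th edge if $i\in J$ and is $[1]-[0]$ otherwise. This embeds $\widetilde C_*(S)$ in $C_*(\Theta^n)$. Composing with $\mu_n$ gives a chain map $c\colon\widetilde C_*(S)\to C_*(E\Theta)$ such that $c(e_J)\in C_*(E\Theta_J)$ for nonempty $J$. Since $n$ is odd,
\[ c(e_\emptyset)=[\{1\}]-[\{0\}]+\sum_{0<j<n}(-1)^{n-j}\binom nj[\{0,1\}]=[\{1\}]-[\{0\}]. \]
Thus $c$ agrees on $e_\emptyset$ with the chain map $H_\#$ induced by $H$.

Put $D(e_\emptyset)=0$. For nonempty $J$ with $|J|\leq n-1$, we inductively choose $D(e_J)\in C_{|J|+1}(E\Theta_J)$ whose boundary is the cycle
\[ z_J=c(e_J)-H_\#(e_J)-D(\partial e_J). \]
For $|J|\leq n-2$, this is possible by Lemma~\ref{graph}. For $|J|=n-1$, the homology class of $z_J$ in $E\Theta_J$ is spherical, by the Hurewicz theorem. We change $H$ on $e_J$ by a sphere that represents this class, after which $z_J$ is a boundary. The final obstruction is now represented by
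\[ H_\#(\partial e)=c(\partial e)-\partial D(\partial e)=\partial\big(c(e)-D(\partial e)\big), \]
so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contract}]
Cover $P$ by open sets $U_1,\dots,U_n$ with homotopies $\gamma_i\colon U_i\times I\to P$ from the constant map at $*$ to the inclusion. Let $t\colon P\to\Delta^{n-1}$ be a partition of unity whose $i$th coordinate has support in $U_i$. For $x\in P$, put $J(x)=\{i\mid x\in U_i\}$. The paths $\gamma_i(x,-)$ define a based map $\Gamma_x\colon\Theta_{J(x)}\to P$ that sends $1$ to $x$. Since $t(x)\in\Delta^{J(x)}$, we can define
\[ G\colon P\times I\to EP,\qquad G(x,u)=(E\Gamma_x)\big(H[t(x),u]\big). \]
Each point $x_0$ has a neighborhood $N$ that is contained in $U_i$ for all $i\in J(x_0)$ and satisfies $t(N)\subset\Delta^{J(x_0)}$. On $N\times I$, the map $G$ is defined using the single continuous map $N\times\Theta_{J(x_0)}\to P$. Therefore $G$ is continuous. It is a homotopy from the constant map to $\iota$.
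\end{proof}

\section{The $K$-theory class}\label{class}

We now construct the class that detects our homotopy elements. Throughout this section, $2\leq m<p$.

\begin{thm}\label{Kclass}
There is a class $f\in\tK^0(\exp_mB)$ such that
\[ \tau^*f=p^{m-2}w\qquad\text{and}\qquad\sigma^*f=\big(1+(-1)^m\big)p^{m-2}w. \]
\end{thm}

It is easy to write down the pullbacks of $f$ to the powers of $B$. The point is to show that they descend to the quotient $\exp_mB$.

\subsection{The bar resolution relative to the symmetric groups}
Let $\sE_m$ be the category whose objects are the sets $\mathbf k=\{1,\dots,k\}$, $1\leq k\leq m$, and whose morphisms are the surjections. The powers $X^k$ form a contravariant functor $X^\bullet$ on $\sE_m$. The following description is well known.

\begin{lem}\label{hocolim}
The maps $\mu_k$ induce a weak equivalence
\[ \hocolim_{\sE_m^{op}}X^\bullet\to\exp_mX. \]
In particular, $\exp_mX$ is rationally acyclic if $X$ is.
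\end{lem}
\begin{proof}
Suppose that $X$ is a set. Up to passage to opposite categories, the homotopy colimit is the disjoint union over $A\in\exp_mX$ of the nerves of the categories of surjections $\mathbf k\to A$ with $k\leq m$. A bijection is a terminal object in each of these categories. This proves the result for sets, and it follows degreewise for simplicial sets. For the last statement, compare $X$ with a point.
\end{proof}

The ordinary bar resolution over $\sE_m$ has infinite length because of the automorphisms. We instead form the bar resolution over the subgroupoid of isomorphisms, the variant that is used for finite based sets in \cite[\S3.1]{GMMO}. The resulting bound is classical for categories in which all endomorphisms are invertible; see \cite[\S17]{Luck}.

\begin{lem}\label{vanish}
For any functor $N$ from $\sE_m$ to $\bZ_p$-modules, $\lim^sN=0$ for $s\geq m$.
\end{lem}
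\begin{proof}
Write the category algebra as $\Lambda=\bZ_p[\sE_m]=\Lambda_0\oplus\Lambda_+$, where $\Lambda_0=\prod_{k\leq m}\bZ_p[\Sigma_k]$ and $\Lambda_+$ is spanned by the non-invertible surjections. Then $\lim^sN=\Ext^s_\Lambda(\underline{\bZ}_p,N)$, where $\underline{\bZ}_p$ is the constant functor. The normalized bar resolution of $\underline{\bZ}_p$ relative to $\Lambda_0$ has $s$th term
\[ \Lambda\otimes_{\Lambda_0}\underbrace{\Lambda_+\otimes_{\Lambda_0}\cdots\otimes_{\Lambda_0}\Lambda_+}_{s}\otimes_{\Lambda_0}\underline{\bZ}_p. \]
This is induced from a sum of permutation modules over $\Lambda_0$. Since $p$ does not divide $m!$, it is a projective $\Lambda$-module. It is zero for $s\geq m$, since each non-invertible surjection lowers cardinality.
\end{proof}

\begin{prop}\label{descent}
The maps $\mu_k^*$ induce a surjection
\[ K^0(\exp_mB)\to\lim_{\mathbf k\in\sE_m}R^{\otimes k}. \]
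\end{prop}
\begin{proof}
By Lemma~\ref{hocolim}, there is a Bousfield--Kan spectral sequence \cite{BK}
\[ E_2^{s,t}={\lim}^sK^t(B^\bullet)\Longrightarrow K^{s+t}(\exp_mB). \]
By Lemmas~\ref{KB} and~\ref{vanish}, $E_2^{s,t}=0$ unless $t$ is even and $s<m$. In particular, the spectral sequence converges strongly. The only differentials that can leave $E^{0,0}$ are
\[ d_{2i+1}\colon E_{2i+1}^{0,0}\to E_{2i+1}^{2i+1,-2i},\qquad 3\leq2i+1<m. \]
They commute with $\psi^\ell$, which acts as $1$ on the source and as $\ell^i$ on the target. Since $0<i<p-1$, the number $\ell^i-1$ is a $p$-adic unit. Thus the differentials vanish and the edge homomorphism is onto.
\end{proof}

\subsection{The construction of the class}

\begin{proof}[Proof of Theorem~\ref{Kclass}]
Let $w_i\in R^{\otimes k}$ be the pullback of $w$ from the $i$th factor. The elements $\epsilon_i=w_i/p$ of $R^{\otimes k}[1/p]$ are idempotent. For $1\leq k\leq m$, define
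\[ f_k=p^{m-1}\Big(1-\prod_{i=1}^k(1-\epsilon_i)+(-1)^m\prod_{i=1}^k\epsilon_i\Big). \]
A surjection $\theta\colon\mathbf k\to\mathbf j$ sends $\epsilon_i$ to $\epsilon_{\theta(i)}$. By idempotence, it sends $f_k$ to $f_j$.

We claim that $f_k\in R^{\otimes k}$. A product of $j$ distinct $\epsilon_i$ becomes integral after multiplication by $p^j$. Thus we need only consider the monomial $\epsilon_1\cdots\epsilon_m$ in $f_m$. Its coefficient is $p^{m-1}\big(-(-1)^m+(-1)^m\big)=0$.

By Proposition~\ref{descent}, there is a class $f$ such that $\mu_k^*f=f_k$ for all $k$. It is reduced because $f_1$ is. Now $\sigma^*f=f_1$, and $\tau^*f$ is obtained from $f_2$ by setting $\epsilon_2=0$. This gives the stated formulas.
\end{proof}

\section{The detection theorem}\label{detection}

A map that is nonzero in $K$-theory can of course be zero on homotopy groups. We give conditions on the source that rule this out.

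\subsection{Statement of the detection theorem}
Recall from Notation~\ref{notation} that $a=2n+3$.

\begin{thm}[Detection theorem]\label{detect}
Let $W=\Sigma^aY$, where $Y$ is a connected finite complex. Assume that $\tH_*(W;\bZ)$ is a finite $p$-group, that $\tK^1(W)=0$, and that $\tK^0(W)$ is cyclic of order $p^n$. Let $g\colon W\to Z$ be a map to a rationally acyclic finite complex. If $g^*$ is nonzero on $\tK^0$, then $g_*$ is nonzero on $\pi_k$ for infinitely many $k$.
\end{thm}

We use two known results. The first is stable. It combines the periodicity theorem \cite{HS} with the telescope conjecture at height one, which at odd primes follows from work of Miller \cite{Miller} and Bousfield \cite[\S4]{Bous}.

\begin{thm}\label{telescope}
Let $V$ be a finite spectrum such that $H_*(V;\bZ)$ is a finite $p$-group and $K_*(V)\neq0$. There is a self-map $v\colon\Sigma^eV\to V$, of positive even degree, that induces an isomorphism on $K_*$ and for which there is a fiber sequence
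\[ v^{-1}V\longrightarrow K\sma V\xrightarrow{\ \psi^\ell-1\ }K\sma V. \]
The composite $V\to v^{-1}V\to K\sma V$ is induced by the unit of $K$.
\end{thm}

The second is unstable. It is due to Davis and Mahowald \cite[Proposition 2.11]{DM}; see also \cite[\S2]{Davis}. What matters for us is that the bound on $r$ does not depend on $p$.

\begin{thm}\label{adams}
Let $d=qp^{n-1}$. For $r\geq2n+3$, there is a map of spaces $A\colon M^{r+d}(p^n)\to M^r(p^n)$ that induces an isomorphism in $K$-theory.
\end{thm}

\subsection{Proof of the detection theorem}
The idea, which is familiar from the theory of $v_1$-periodic homotopy groups \cite{Davis}, is to realize a stable class on a high suspension and then return to $W$ by iterating $A$.

\begin{lem}\label{spherical}
Let $W$ be as in Theorem~\ref{detect}. For infinitely many odd $k$, there is a map $\alpha\colon S^k\to W$ whose Hurewicz image generates $\tK_k(W)$.
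\end{lem}
\begin{proof}
For rationally acyclic finite complexes, the universal coefficient theorem gives a natural isomorphism
\begin{equation}\label{uct}
\tK^i(-)\cong\Ext_{\bZ_p}\big(\tK_{i-1}(-),\bZ_p\big).
\end{equation}
Thus $\tK_k(W)$ is zero for even $k$ and is cyclic of order $p^n$ for odd $k$. Put $T=Y\sma M^a(p^n)$. The cofiber sequence
\[ \Sigma^{a-1}Y\longrightarrow T\xrightarrow{\ \kappa\ }W\xrightarrow{\ p^n\ }W \]
shows that $\kappa$ induces an isomorphism on $\tK_k$ for odd $k$.

The operation $\psi^\ell$ acts on the cyclic group $\tK_1(T)$ by a unit $\lambda\in(\bZ/p^n)^\times$, so it acts on $\tK_{1+2i}(T)$ by $\lambda\ell^i$. Choose $i$ such that $\lambda\ell^i=1$, and apply Theorem~\ref{telescope} to $V=\Sigma^\infty T$. The map $\pi_{1+2i}(v^{-1}V)\to\tK_{1+2i}(T)$ is onto. A preimage of a generator comes from a finite stage of the telescope. Since $v$ induces an isomorphism on $K_*$, we obtain an odd integer $k_0$ and a stable class $\beta\in\pi_{k_0}^s(T)$ whose Hurewicz image generates $\tK_{k_0}(T)$.

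For all large $j$, the class $\beta$ is represented by a map of spaces $\beta_j\colon S^{k_0+jd}\to\Sigma^{jd}T$. Let $\alpha$ be the composite
\[ S^{k_0+jd}\xrightarrow{\ \beta_j\ }Y\sma M^{a+jd}(p^n)\xrightarrow{\ 1\sma A^j\ }Y\sma M^a(p^n)\xrightarrow{\ \kappa\ }W, \]
where $A^j$ is a composite of $j$ maps given by Theorem~\ref{adams}. The cofiber of $A^j$ is $K$-acyclic, so $1\sma A^j$ induces an isomorphism on $K_*$. Therefore the Hurewicz image of $\alpha$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detect}]
By \eqref{uct}, $g_*$ is nonzero on $\tK_k$ for odd $k$. For each $\alpha$ given by Lemma~\ref{spherical}, the composite $g\alpha$ thus has nonzero Hurewicz image.
\end{proof}

\section{The lower bounds}\label{proof}

We now prove Theorem~\ref{main}. We write $f$ also for the restriction of the class of Theorem~\ref{Kclass} to $\exp_mP_j$. By Lemma~\ref{hocolim}, this space is rationally acyclic, so it can serve as $Z$ in the detection theorem.

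\subsection{The proof for based subsets and for odd $n$}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Let $X=P_{2n-1}$ and $W=P_{2n-1}/P_{n-1}$, with quotient map $\pi\colon X\to W$. The cells of $W$ have dimensions between $qn-1$ and $q(2n-1)$. Since $a\leq q-3$, Lemma~\ref{freud} shows that $W$ is equivalent to an $a$-fold suspension. By Lemma~\ref{KB}, it satisfies the other hypotheses of Theorem~\ref{detect}.

Let $(E,\iota)$ be $(F_n,\tau)$ in case (i) and $(\exp_n,\sigma)$ in case (ii). Since $\cat P_{n-1}\leq n-1$, Theorem~\ref{contract} shows that $\iota\colon X\to EX$ is null-homotopic on $P_{n-1}$. Therefore $\iota\simeq g'\pi$ for some $g'\colon W\to EX$. Let $g$ be the composite
\[ W\xrightarrow{\ g'\ }EX\subset\exp_{2n}X. \]
By Theorem~\ref{Kclass} with $m=2n$, the class $\pi^*g^*f=\iota^*f$ is $p^{2n-2}w$ in case (i) and $2p^{2n-2}w$ in case (ii). It is nonzero because $w$ has order $p^{2n-1}$ in $\tK^0(X)$. By Theorem~\ref{detect}, $g$ is nonzero on infinitely many homotopy groups. Hence so is the inclusion $EX\to\exp_{2n}X$, through which $g$ factors. In case (i), this inclusion factors in turn through $F_{2n-1}X$.
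\end{proof}

\subsection{A desuspension criterion}
When $n$ is even, Theorem~\ref{contract}(ii) is not available. We shall use the stable map $\sigma-4\tau$ in place of $\sigma$, and we need to know that it comes from a map of spaces. The following criterion is a form of the classical fact that the stable Hopf invariant is the only obstruction in the metastable range \cite{Milgram,CR}. We write $\Delta_Z\colon Z\to Z\sma Z$ for the reduced diagonal, which is null-homotopic when $Z$ is a suspension.

\begin{lem}\label{meta}
Let $Z$ be a $(c-1)$-connected finite complex, $c\geq2$, such that $\tH_*(Z;\bZ)$ is a finite $p$-group. Let $Y$ be a complex of dimension at most $3c-3$. If a stable map $\gamma\colon Y\to Z$ satisfies $(\gamma\sma\gamma)\Delta_Y=\Delta_Z\gamma$, then it is the stable class of a map of spaces.
\end{lem}
\begin{proof}
Let $QZ=\Omega^\infty\Sigma^\infty Z$, with counit $\varepsilon\colon\Sigma^\infty QZ\to\Sigma^\infty Z$. Consider the stable map
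\[ \theta=(\varepsilon\sma\varepsilon)\Delta_{QZ}-\Delta_Z\varepsilon\colon QZ\to Z\sma Z. \]
It is null on $Z$. Since $p$ is odd, $\Sigma^\infty Z\sma Z$ splits into symmetric and antisymmetric summands. Projecting $\theta$ to the symmetric summand $D$ gives a map of spaces $\bar\theta\colon QZ/Z\to\Omega^\infty D$.

Put $H=\tH_*(Z;\bF_p)$. In degrees less than $3c$, we have $\tH_*(QZ;\bF_p)=H\oplus\Sym^2H$, where the second summand consists of Pontryagin products \cite{DL}. Since $\varepsilon_*$ annihilates products,
\[ \theta_*(xy)=x\otimes y+(-1)^{|x||y|}y\otimes x\qquad\text{for }x,y\in H. \]
As $D$ is $(2c-1)$-connected, it follows that $\bar\theta$ induces an isomorphism on mod $p$ homology in degrees less than $3c$. Its source and target are simply connected, and their reduced homology groups are finite $p$-groups. Therefore $\bar\theta$ is $(3c-1)$-connected.

By the Blakers--Massey theorem, the map from $Z$ to the homotopy fiber of $QZ\to QZ/Z$ is $(3c-2)$-connected. Hence so is the map from $Z$ to the homotopy fiber of $QZ\to\Omega^\infty D$. Let $\gamma'\colon Y\to QZ$ be the adjoint of $\gamma$. Then $\theta\gamma'=(\gamma\sma\gamma)\Delta_Y-\Delta_Z\gamma=0$. Thus $\gamma'$ lifts to the homotopy fiber and so, up to homotopy, to $Z$.
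\end{proof}

\subsection{The proof for even $n$}
Let $n$ be even and put $s=q(n-1)$. Define
\[ X=P_{2n-2},\qquad U=P_{2n-2}/P_{n-2},\qquad M=P_{n-1}/P_{n-2}=M^s(p). \]
The complex $U$ has dimension $2s$, and its cells outside $M$ have dimension at least $s-1+q$. Let $\pi\colon X\to U$ and $\pi_0\colon P_{n-1}\to M$ be the quotient maps. Let $\delta\colon M\to M$ be a cellular map that represents twice the identity, using the suspension coordinate of $M$.

\begin{lem}\label{double}
There are maps $\sigma',\tau'\colon U\to\exp_nX$ such that $\sigma\simeq\sigma'\pi$, $\tau\simeq\tau'\pi$, and $\sigma'|M=\tau'\delta$.
\end{lem}
\begin{proof}
Since $n-1$ is odd, Theorem~\ref{contract}(ii) shows that $\sigma\colon P_{n-1}\to\exp_{n-1}X$ is null-homotopic on $P_{n-2}$. Thus it is based homotopic to $b\pi_0$ for some $b\colon M\to\exp_{n-1}X$. Define $t\colon M\to\exp_nX$ by $t(y)=b(y)\cup\{*\}$. Then $\tau\simeq t\pi_0$ on $P_{n-1}$.

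Define $u\colon P_{n-1}\times M\to\exp_nX$ by $u(x,y)=\{x\}\cup b(y)$. Since $\sigma(x)=\{x\}\cup\sigma(x)$, we have $\sigma\simeq u\circ(1,\pi_0)$ as maps $P_{n-1}\to\exp_nX$. The map $(1,\pi_0)$ is homotopic to the coaction $\nu\colon P_{n-1}\to P_{n-1}\vee M$, and $u$ restricts to $(\tau,t)$ on the wedge. Therefore
\[ \sigma\simeq(\tau,t)\nu\simeq(t\pi_0,t)\nu\simeq t\delta\pi_0\qquad\text{on }P_{n-1}. \]
Extend the homotopies $\tau\simeq t\pi_0$ and $\sigma\simeq t\delta\pi_0$ over $X$. The resulting maps are constant on $P_{n-2}$, and they induce $\tau'$ and $\sigma'$.
\end{proof}

The space $U$ lies just outside the range of Lemma~\ref{freud}, but its stable homotopy type is still that of an iterated suspension.

\begin{lem}\label{replace}
There is a connected finite complex $Y$ such that $W=\Sigma^aY$ has dimension $2s$ and admits a stable equivalence $\xi\colon W\to U$.
\end{lem}
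\begin{proof}
We have $U=V\cup CM^{2s-1}(p)$, where $V=P_{2n-3}/P_{n-2}$ has cells in dimensions between $s-1$ and $2s-q$. Since $a+1\leq q-4$, Lemma~\ref{freud} gives $V\simeq\Sigma^{a+1}V_0$. The attaching map thus determines a stable map $M^{2s-1-a}(p)\to\Sigma V_0$ between suspensions. The target is $(c-1)$-connected for $c=s-1-a$, and $2s-1-a\leq3c-3$ because $s\geq q\geq2a+5$. By Lemma~\ref{meta}, this stable map is the class of a map of spaces. Let $Y$ be its mapping cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $Z$ be obtained by attaching a first copy of $U$ to a second copy along $\delta\colon M\to M\subset U$. The two structure maps $i_1,i_2\colon U\to Z$ satisfy $i_1|M=i_2\delta$. The complex $Z$ is $(s-2)$-connected, and its reduced homology is a finite $p$-group. By Lemma~\ref{double}, there is a map $\phi\colon Z\to\exp_nX$ such that $\phi i_1=\sigma'$ and $\phi i_2=\tau'$.

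Consider the stable map $\gamma=(i_1-4i_2)\xi\colon W\to Z$. We have
\[ \Delta_Z\gamma=\big(i_1\sma i_1-4\,(i_2\sma i_2)\big)\Delta_U\xi. \]
The cells of $U\sma U$ outside $M\sma M$ have dimension at least $2s-2+q>2s$, so $\Delta_U$ deforms into $M\sma M$. There $i_1\sma i_1=(i_2\sma i_2)(\delta\sma\delta)$, which is stably $4\,(i_2\sma i_2)$. Thus $\Delta_Z\gamma=0$. Also $\Delta_W=0$, since $W$ is a suspension, and $2s\leq3(s-1)-3$. By Lemma~\ref{meta}, $\gamma$ is represented by a map of spaces. Let $g$ be the composite
\[ W\xrightarrow{\ \gamma\ }Z\xrightarrow{\ \phi\ }\exp_nX\subset\exp_{2n-1}X. \]

Take $m=2n-1$ in Theorem~\ref{Kclass}. Then $g^*f=\xi^*(\sigma'^*f-4\tau'^*f)$, and
\[ \pi^*(\sigma'^*f-4\tau'^*f)=\sigma^*f-4\tau^*f=-4p^{2n-3}w. \]
This is nonzero in $\tK^0(X)\cong\bZ/p^{2n-2}$, so $g^*f\neq0$. By Lemmas~\ref{KB} and~\ref{replace}, $W$ satisfies the hypotheses of Theorem~\ref{detect}. Therefore $g$ is nonzero on infinitely many homotopy groups, and so is the inclusion $\exp_nX\to\exp_{2n-1}X$.
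\end{proof}

\begin{rem}
The last argument does not extend to $\exp_{2n}X$. When $m=2n$, both $\sigma^*f$ and $\tau^*f$ vanish on $P_{2n-2}$. We do not know for which even $n$ we have $h(n)=2n$.
\end{rem}

\section{Examples}\label{examples}

If $X$ is a based homotopy retract of $X'$, then each inclusion in Theorem~\ref{main} for $X$ is a retract, up to homotopy, of the corresponding inclusion for $X'$. Thus the conclusions pass from $X$ to $X'$. We record two instances.

\subsection{Closed manifolds}
Restricting Handel's theorem to manifolds does not improve it.

\begin{cor}
In each case of Theorem~\ref{main}, $X$ can be taken to be a simply connected closed smooth manifold.
\end{cor}
\begin{proof}
A simply connected finite complex is homotopy equivalent to a compact smooth regular neighborhood $N$ in a Euclidean space of large dimension, with $\partial N$ connected. The double of $N$ is closed and simply connected, and it retracts onto $N$.
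\end{proof}

\subsection{A single space for all $n$}
Nor can the bounds be improved by fixing the space and letting $n$ be large.

\begin{cor}
There is a simply connected complex $X$ of finite type for which the conclusions of Theorem~\ref{main} hold for all $n$ at once.
\end{cor}
\begin{proof}
Take the wedge of the complexes used in \S\ref{proof}, over all $n$ and all applicable cases. Those used for a given $n$ are $(2p-4)$-connected with $p\geq2n+7$, so the wedge has finite type.
\end{proof}

\end{document}
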